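\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\HS}{\mathfrak{S}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp threshold for the dispersive N-wave problem]{A sharp threshold for global solvability of the dispersive N-wave interaction problem in two spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the dispersive $2n$-wave interaction system in 2+1 dimensions, which was known to be globally solvable for sufficiently small data $(q,r)$. Let $M_\pm$ be the squared $L_2$ norms of $(q\pm r^*)/2$. We prove that the solution is global if $e^{-M_+}+e^{-M_-}>\cosh^2\sigma$. Here $\sigma$ is an explicit integral that vanishes under every Hermitian reduction, whatever its signs. The condition admits data of arbitrarily large norm, and with dispersion in both variables the solutions scatter. For the dispersive system with a reduction of mixed signs we find the exact region: all data with masses $M_\pm$ give global solutions if and only if $e^{-M_+}+e^{-M_-}\ge 1$. In particular, the critical total mass is $\log 4$. Outside this region, degenerate kernels give smooth compactly supported data whose solutions blow up in finite time.
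\end{abstract}

\maketitle

\section{Introduction}

The use of the inverse scattering transform (IST) in 2+1 dimensions goes back to Zakharov and Shabat \cite{ZS}. When the linear problem is a first order hyperbolic system, one can work with Gelfand--Levitan--Marchenko equations \cite{NP,N88} or with a nonlocal Riemann--Hilbert problem \cite{FS}. These methods give global solutions when the data are small, or when a symmetry of definite sign keeps the inverse problem solvable. The closest result of the second kind is due to Nizhnik \cite{N23} and concerns the scalar Davey--Stewartson~I equation. The scattering data of skew-symmetric $L_2$ potentials are exactly the Hilbert--Schmidt operators of norm less than one, and the flow conserves this norm. Small global solutions of that equation have also been constructed by PDE methods \cite{C,HH}. For the defocusing Davey--Stewartson~II equation, whose linear problem is elliptic, large $L_2$ data are treated in \cite{NRT}.

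The subject of this paper is the dispersive $2n$-wave interaction problem introduced by Ismailov \cite{I20}. Its linear problem is the two-dimensional Manakov system studied in \cite{I10}. In the variables $\xi=(y+x)/2$, $\eta=(y-x)/2$ it reads
\begin{equation}\label{dirac}
\partial_\eta\psi_1+q\psi_2=0,\qquad \partial_\xi\psi_2+r\psi_1=0,
\end{equation}
where $q$ is an $n\times1$ column and $r$ is a $1\times n$ row. Theorem 3 of \cite{I20} gives uniqueness for the Cauchy problem, and global existence for sufficiently small data. It gives no value for the bound and does not decide whether larger solutions can break down.

To state our results, put $q_\pm=\frac12(q\pm r^*)$ and
\begin{equation}\label{masses}
M_\pm=\iint|q_\pm|^2\,d\xi\,d\eta,\qquad
\sigma=\int\Big(2\iint|q_-(\xi,\eta)^*q_+(\xi,\eta')|^2\,d\eta\,d\eta'\Big)^{1/2}d\xi .
\end{equation}
We prove that the solution is global whenever the initial data satisfy
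\begin{equation}\label{main}
e^{-M_+}+e^{-M_-}>\cosh^2\sigma .
\end{equation}
No symmetry is assumed. The set \eqref{main} is open in $L_2$ and contains all data with $r=q^*$ or $r=-q^*$.

Under any Hermitian reduction $r_j=\pm\bar q_j$ we have $\sigma=0$, and $M_\pm$ are the total masses of the waves of each sign. When both signs occur, we show that the curve $e^{-M_+}+e^{-M_-}=1$ is the exact threshold for blow-up, and we decide what happens on the curve itself. For unreduced data, \eqref{main} yields global existence when $\|q\|\,\|r\|\le0.77$, and our examples show that this number cannot be replaced by one larger than $\log4\approx1.386$.

We take from Nizhnik's work on $n=1$ \cite{N88,N23} the description of scattering data by Volterra factorization and the idea of using a conserved operator norm. Our Lemma \ref{bij} and Theorem \ref{evol} are versions of results in \cite{I10,I20,N88,N23}; we prove them because we need them in specific function spaces. The new step is Lemma \ref{key}, a sharp bound for the part of the scattering data that can cause a singularity. To our knowledge, no sharp threshold was known for this system.

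The plan is as follows. Section 2 formulates the problem and its reductions. Section 3 treats the scattering problem for \eqref{dirac} and proves the main estimate. Section 4 applies the IST and proves global existence and scattering. Section 5 uses degenerate kernels to show that the threshold is exact.

\section{The dispersive $2n$-wave interaction problem and its reductions}

Let $B=\operatorname{diag}(b_1,\dots,b_n)$, $b$, $\gamma_1$, $\gamma_2$ be real. Consider the system
\begin{equation}\label{sys}
\begin{aligned}
q_t&=Bq_\xi-bq_\eta+[B,W]q+i\gamma_1(q_{\xi\xi}+2W_\xi q)+i\gamma_2(q_{\eta\eta}-2w_\eta q),\\
r_t&=r_\xi B-br_\eta-r[B,W]-i\gamma_1(r_{\xi\xi}+2rW_\xi)-i\gamma_2(r_{\eta\eta}-2w_\eta r),
\end{aligned}
\end{equation}
where
\[
W=\int_\eta^{\infty}(qr)(\xi,\eta')\,d\eta',\qquad w=\int_{-\infty}^{\xi}(rq)(\xi',\eta)\,d\xi'.
\]
The problem of \cite{I20} is the case $\gamma_1=-\gamma_2=\gamma/4$. Indeed, with $P=[B,W]+\frac{i\gamma}2(qr+W_\xi)$ and $p=\frac{i\gamma}2(rq-w_\eta)$, the system becomes
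\begin{align*}
q_t-Bq_\xi+bq_\eta-i\gamma q_{xy}&=Pq-pq, & P_\eta&=[qr,B]-i\gamma(qr)_x,\\
r_t-r_\xi B+br_\eta+i\gamma r_{xy}&=pr-rP, & p_\xi&=i\gamma(rq)_x,
\end{align*}
with $P=0$ at $\eta=+\infty$ and $p=0$ at $\xi=-\infty$. (The equation for $p$ is printed with the opposite sign in (2.2) and (2.4) of \cite{I20}. Our sign is the one required by the Lax representation, and it agrees with the formula for $p$ in (5.4) of that paper.) The case $\gamma_1=\gamma_2$ is a vector Davey--Stewartson~I system, and $\gamma_1=\gamma_2=0$ is the nondispersive $2n$-wave problem.

By a \emph{Hermitian reduction} we mean a constraint
\begin{equation}\label{red}
r=q^*J,\qquad J=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n),\quad \varepsilon_j=\pm1 .
\end{equation}
It is \emph{mixed} if both signs occur. Under \eqref{red} we have $q_\pm=\frac12(I\pm J)q$, so that
\[
\sigma=0,\qquad M_\pm=\sum_{\varepsilon_j=\pm1}\|q_j\|^2 .
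\]
All $L_2$ norms on the plane refer to the measure $d\xi\,d\eta=\frac12dx\,dy$.

For an integer $s\ge0$, let $X^s$ be the space of pairs $u=(q,r)$ with entries in $H^s(\R^2)$, and let $X=X^0$. A \emph{strong solution} on an interval $\mathcal I$ is a function in $C(\mathcal I;X^2)\cap C^1(\mathcal I;X)$ that satisfies \eqref{sys}. We write $\mathcal X(u)$ for the right side of \eqref{sys}.

\begin{lemma}\label{cont}
The map $\mathcal X:X^2\to X$ is continuous.
\end{lemma}

\begin{proof}
The terms containing $W$ are sums of expressions $(\int_\eta^\infty f_1f_2\,d\eta')f_3$, in which at most one factor is differentiated, and only once. For fixed $\xi$, the $L_2(d\eta)$ norm of such an expression is at most the product of the $L_2(d\eta)$ norms of the factors. Applying $\sup_\xi\|f(\xi,\cdot)\|_{L_2}\le\|f\|_{H^1}$ to two undifferentiated factors, we see that these terms are bounded trilinear maps from $H^1$ to $L_2$. For the terms containing $w$, exchange $\xi$ and $\eta$.
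\end{proof}

\section{Manakov-type systems with square integrable potentials}

We fix some notation.

$\blacktriangleright$ An operator $\mathcal T$ on column functions acts on $X$ by $\mathcal T(q,r)=(\mathcal Tq,(\mathcal Tr^*)^*)$.

$\blacktriangleright$ $\mathfrak H=L_2(\R,d\eta)$. The norms of $\mathfrak H$ and $\C^n$ are written $|\cdot|$. For fixed $\xi$, a column $q$ and a row $r$ define operators $\bq:\mathfrak H\to\C^n$ and $\br:\C^n\to\mathfrak H$ by
\[
\bq v=\int q(\xi,\eta)v(\eta)\,d\eta,\qquad \br e=r(\xi,\cdot)e .
\]
Other bold letters have the same meaning. A prime on a function of $\xi$ denotes $\partial_\xi$.

$\blacktriangleright$ $\HS$ is the algebra of Hilbert--Schmidt operators on $\mathfrak H$, with norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|_{\rm op}$. For $k\in\HS$ with kernel $k(\eta,\eta')$, the operators $\lo k$ and $\up k$ are obtained by restricting the kernel to $\eta'<\eta$ and to $\eta'>\eta$. They form the closed subalgebras $\HS_l$ and $\HS_u$ of Volterra operators. We have $\HS=\HS_l\oplus\HS_u$ and $\up k^*=\lo{k^*}$. The sets $I+\HS_l$ and $I+\HS_u$ are groups.

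$\blacktriangleright$ $E_\xi$ is multiplication by the indicator of $(-\infty,\xi)$ in $L_2(\R;\C^n)$, and $Q_\eta$ is multiplication by the indicator of $(\eta,\infty)$ in $\mathfrak H$.

\medskip
We use the following theorem of Gohberg and Krein \cite[Ch.~IV]{GK}; see also \cite[Remark 2.2]{N23}. \emph{For $k\in\HS$, a factorization $I+k=VU$ with $V\in I+\HS_u$ and $U\in I+\HS_l$ exists if and only if $I+Q_\eta kQ_\eta$ is invertible for all $\eta\in[-\infty,\infty)$.} The factors are unique, since the two groups meet only in $I$.

Let $(q,r)\in X$ and $k=\br\bq\in L_1(\R;\HS)$. Define $U(\xi)\in I+\HS_l$ and $V(\xi)\in I+\HS_u$ by
\begin{equation}\label{UV}
U'=\lo kU,\qquad V'=V\up k,\qquad U(-\infty)=V(-\infty)=I.
\end{equation}
The \emph{scattering data} $\Pi(q,r)=(F,G)\in X$ are defined by
\begin{equation}\label{FG}
\bF=\bq U,\qquad \bG=V\br .
\end{equation}
We also regard $F$ as an integral operator from $\mathfrak H$ to $L_2(\R;\C^n)$, and $G$ as one in the opposite direction. The solution of \eqref{dirac} with incident waves $\psi_1=0$, $\psi_2=v$ has $\psi_2=Uv$, and $\psi_1=-Fv$ at $\eta=+\infty$. Up to signs and scaling, $F$ and $G$ are the data $F_{12}$, $G_{21}$ of \cite{I20}.

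For any $(F,G)\in X$ put
\[
K(\xi)=I+GE_\xi F,\qquad \tau(\xi,\eta)=\det(I+Q_\eta GE_\xi FQ_\eta).
\]
Let $\Omega\subset X$ be the set of pairs for which $\tau$ has no zero in $[-\infty,\infty]^2$.

\begin{lemma}\label{bij}
The set $\Omega$ is open and $\Pi:X\to\Omega$ is biholomorphic. If $(F,G)=\Pi(q,r)$, then $K=VU$ and
\begin{equation}\label{trace}
\tau(\xi,\eta)=\exp\int_{-\infty}^\xi\int_\eta^\infty rq\,d\eta'\,d\xi' .
\end{equation}
\end{lemma}

\begin{proof}
The $j$-th terms of the iteration series for \eqref{UV} are bounded in $\HS$ by $(\|q\|\|r\|)^j/j!$, uniformly in $\xi$. Hence $\Pi$ is holomorphic on $X$. Since $(VU)'=VkU=\bG\bF$, we have $K=VU$.

For $Q=Q_\eta$ we have $QV=QVQ$ and $UQ=QUQ$. So $QKQ=(QVQ)(QUQ)$ is invertible on $Q\mathfrak H$, and $(QKQ)'=(QVQ)(QkQ)(QUQ)$. Therefore $\tau\ne0$ and $\tau_\xi/\tau=\operatorname{tr}(QkQ)=\int_\eta^\infty rq\,d\eta'$. This proves \eqref{trace} and $\Pi(X)\subset\Omega$.

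The differential of $(V,U)\mapsto K=VU$ is an isomorphism from $\HS_u\oplus\HS_l$ to $\HS$, with inverse
\begin{equation}\label{split}
\dot UU^{-1}=\lo{V^{-1}\dot KU^{-1}},\qquad V^{-1}\dot V=\up{V^{-1}\dot KU^{-1}} .
\end{equation}
By the inverse function theorem, the factorizable operators form an open set on which the factors are holomorphic. The same holds in the Banach algebra $C([-\infty,\infty];\HS)$ in place of $\HS$.

By the Gohberg--Krein theorem, $(F,G)\in\Omega$ exactly when every $K(\xi)$ is factorizable. Thus $\Omega$ is open, and the formulas
\[
\bq=\bF U^{-1},\qquad \br=V^{-1}\bG,\qquad\text{where } K=VU,
\]
define a holomorphic left inverse $\Omega\to X$ of $\Pi$. For any $(F,G)\in\Omega$, the factors are absolutely continuous in $\xi$ and equal $I$ at $-\infty$. Formula \eqref{split} with $K'=\bG\bF$ shows that they satisfy \eqref{UV}. So this map is also a right inverse.
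\end{proof}

\begin{lemma}\label{sym}
{\rm(a)} $\Pi$ commutes with every operator of the form
\begin{equation}\label{T}
(\mathcal Tq)(\xi,\eta)=\sqrt{\lambda_1\lambda_2}\;\omega_1(\xi)\,\omega_2(\eta)\,q(\lambda_1\xi+c_1,\lambda_2\eta+c_2),
\end{equation}
where $\lambda_j>0$, $c_j\in\R$, $\omega_1(\xi)$ is a unitary matrix and $|\omega_2(\eta)|=1$.

{\rm(b)} $\Pi$ is a homeomorphism of $X^s$ onto $\Omega\cap X^s$ for each integer $s\ge0$.

{\rm(c)} The reduction \eqref{red} holds if and only if $G=F^*J$.
\end{lemma}

\begin{proof}
(a) The operator $\mathcal T$ replaces $\bq(\xi)$ by $\sqrt{\lambda_1}\,\omega_1(\xi)\bq(\lambda_1\xi+c_1)Z$, and $k(\xi)$ by $\lambda_1Z^*k(\lambda_1\xi+c_1)Z$. Here $Z$ is unitary on $\mathfrak H$, and conjugation by $Z$ preserves $\HS_l$ and $\HS_u$. So $U(\xi)$ becomes $Z^*U(\lambda_1\xi+c_1)Z$, and likewise for $V$. Now use \eqref{FG}.

(b) A pair $u$ lies in $X^s$ exactly when $c\mapsto u(\cdot+c)$ is a $C^s$ map from $\R^2$ to $X$. The maps $\Pi^{\pm1}$ are smooth and commute with translations, so they preserve this property. By the chain rule, each derivative of $\Pi^{\pm1}u$ of order at most $s$ is a continuous $X$-valued function of the derivatives of $u$ of order at most $s$.

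(c) The involution $(q,r)\mapsto(Jr^*,q^*J)$ replaces $k,U,V$ by $k^*,V^*,U^*$. Hence it commutes with the injective map $\Pi$.
\end{proof}

Put $F_\pm=\frac12(F\pm G^*)$. For $v\in\mathfrak H$,
\begin{equation}\label{accr}
\re\langle K(\xi)v,v\rangle=|v|^2+\|E_\xi F_+v\|^2-\|E_\xi F_-v\|^2 .
\end{equation}
If this form is positive definite, then $\tau(\xi,\eta)\neq0$ for all $\eta$. In particular, $\|F_-\|_{\rm op}<1$ implies $(F,G)\in\Omega$, however large $F_+$ is. The next lemma bounds $F_-$ in terms of the potential.

\begin{lemma}\label{key}
Let $(F,G)=\Pi(q,r)$ and $e^{-M_+}+e^{-M_-}\ge1$. Then
\begin{equation}\label{bound}
\|F_-\|_{\rm op}^2\le e^{M_+}\big(\cosh^2\sigma-e^{-M_-}\big).
\end{equation}
If in addition $\sigma=0$ and $\|F_-\|_{\rm op}=1$, then the kernel $F_-$ vanishes on some half-plane $\xi<\xi_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting of the linear problem.} Define the following functions of $\xi$:
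\begin{gather*}
h=\bq_+^*\bq_+-\bq_-^*\bq_-,\qquad z=\bq_-^*\bq_+,\qquad c=z^*-z,\\
\mu_\pm=\int|q_\pm|^2d\eta,\qquad m_\pm=\int_\xi^\infty\mu_\pm,\qquad
\nu=\sqrt2\,\|z\|_2,\qquad \theta=\int_{-\infty}^\xi\nu .
\end{gather*}
Then $k=h+c$, $k^*=h-c$, $m_\pm(-\infty)=M_\pm$ and $\theta(+\infty)=\sigma$. Moreover,
\[
\lo c=\up z^*-\lo z,\qquad z+\lo c=\up z+\up z^* .
\]
Since $\HS_l\perp\HS_u$, both operators have Hilbert--Schmidt norm at most $\nu$. So does $z$, and by convexity
\begin{equation}\label{cross}
\|\lo c\|_2\le\nu,\qquad \|z+\alpha\lo c\|_2\le\nu\quad(0\le\alpha\le1).
\end{equation}

Fix $v\in\mathfrak H$ with $|v|=1$, and put $f=\frac12(U+V^*)v$ and $g=\frac12(U-V^*)v$. By \eqref{UV} and \eqref{FG},
\[
f'=\lo hf+\lo cg,\qquad g'=\lo hg+\lo cf,\qquad \bF_-v=\bq_-f+\bq_+g,
\]
with $f(-\infty)=v$ and $g(-\infty)=0$. As $\lo h+\lo h^*=h$, we obtain
\begin{equation}\label{energy}
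\begin{aligned}
(|f|^2)'&\le\mu_+|f|^2-|\bq_-f|^2+2\re\langle\lo cg,f\rangle,\\
(|g|^2)'&\le\mu_+|g|^2+2\nu|f||g|,\\
|\bF_-v|^2&\le|\bq_-f|^2+\mu_+|g|^2+2\re\langle zg,f\rangle .
\end{aligned}
\end{equation}

\emph{Step 2: growth of $f$ and $g$.} By \eqref{cross} and \eqref{energy}, the absolutely continuous functions $\tilde f=e^{(m_+-M_+)/2}|f|$ and $\tilde g=e^{(m_+-M_+)/2}|g|$ satisfy $\tilde f'\le\nu\tilde g$ and $\tilde g'\le\nu\tilde f$ almost everywhere. Their values at $-\infty$ are $1$ and $0$. Iterating the integrated inequalities gives $\tilde f\le\cosh\theta$ and $\tilde g\le\sinh\theta$. Hence
\begin{equation}\label{fg}
2e^{m_+}\nu|f||g|\le e^{M_+}(\sinh^2\theta)' .
\end{equation}

\emph{Step 3: a weighted energy.} Put
\[
\alpha=e^{m_+}(1-e^{-m_-}),\qquad \beta=e^{m_+}-1,\qquad
\Phi=\int_{-\infty}^\xi|\bF_-v|^2+\alpha|f|^2+\beta|g|^2 .
\]
The hypothesis gives $0\le\alpha\le e^{M_+}(1-e^{-M_-})\le1$. The weights satisfy
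\[
\alpha'+\alpha\mu_+=-(1+\beta-\alpha)\mu_-,\qquad \beta'+(1+\beta)\mu_+=0 .
\]
Using \eqref{energy}, and then \eqref{cross} and $|\bq_-f|^2\le\mu_-|f|^2$, we find
\begin{align*}
\Phi'&\le(1-\alpha)|\bq_-f|^2-(1+\beta-\alpha)\mu_-|f|^2
+2\re\langle(z+\alpha\lo c)g,f\rangle+2\beta\nu|f||g|\\
&\le-\beta\mu_-|f|^2+2e^{m_+}\nu|f||g| .
\end{align*}
Now $\Phi(-\infty)=e^{M_+}(1-e^{-M_-})$ and $\Phi(+\infty)=\|F_-v\|^2$. Integration and \eqref{fg} give
\begin{equation}\label{strong}
\|F_-v\|^2+\int\beta\mu_-|f|^2\,d\xi\le e^{M_+}\big(\cosh^2\sigma-e^{-M_-}\big).
\end{equation}
This proves \eqref{bound}.

\emph{Step 4: the extremal case.} Let $\sigma=0$ and $\|F_-\|_{\rm op}=1$. Then $k=k^*$, so $V=U^*$, $\bF_-=\bq_-U$, and $f=Uv$ never vanishes. The right side of \eqref{strong} is at most $1$, and hence equals $1$. This forces $M_+>0$, so $\beta>0$ on some half-line $\xi<\xi_0$. Since $F_-$ is compact, we can choose $v$ with $\|F_-v\|=1$. Then \eqref{strong} gives $\beta\mu_-=0$ almost everywhere. Therefore $\bq_-=0$ and $\bF_-=0$ for $\xi<\xi_0$.
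\end{proof}

\section{Inverse scattering method and global solvability}

Let $\Lambda=B\partial_\xi-b\partial_\eta+i\gamma_1\partial_\xi^2+i\gamma_2\partial_\eta^2$. Acting on pairs, it is the linear part of \eqref{sys}, and it generates a unitary group on each $X^s$. We begin with the evolution of the scattering data.

\begin{theorem}\label{evol}
A function $u\in C(\mathcal I;X^2)\cap C^1(\mathcal I;X)$ satisfies \eqref{sys} if and only if $\partial_t\Pi u=\Lambda\Pi u$.
\end{theorem}

\begin{proof}
By the chain rule it suffices to prove
\begin{equation}\label{inter}
d\Pi^{-1}(\Pi u)\,\Lambda\Pi u=\mathcal X(u),\qquad u\in X^2 .
\end{equation}
Both sides are continuous from $X^2$ to $X$ by Lemmas \ref{cont}--\ref{sym}. So we may assume $q,r\in C_0^\infty$, and then $F,G\in C_0^\infty$.

Let a dot denote the derivative in a direction $(\dot F,\dot G)$. We use \eqref{split} together with
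\[
\dot K=\int_{-\infty}^\xi(\dot\bG\bF+\bG\dot\bF),\qquad
\dot\bq=(\dot\bF-\bq\dot U)U^{-1},\qquad \dot\br=V^{-1}(\dot\bG-\dot V\br).
\]
From \eqref{UV} and \eqref{FG},
\begin{align*}
\bF'U^{-1}&=\bq'+\bq\lo k, & \bF''U^{-1}&=\bq''+2\bq'\lo k+\bq\lo{k'}+\bq\lo k^2,\\
V^{-1}\bG'&=\br'+\up k\br, & V^{-1}\bG''&=\br''+2\up k\br'+\up{k'}\br+\up k^2\br .
\end{align*}
By Fubini's theorem, $\bq\lo{\br\bq}$ has kernel $(\int_\eta^\infty qr)\,q$ and $\up{\br\bq}\br$ has kernel $r\int_\eta^\infty qr$. The same rules hold with any rows and columns in the three positions. Since $d\Pi^{-1}$ is complex linear, we can treat the four parts of $\Lambda$ separately.

1) Let $(\dot F,\dot G)=(F_\eta,G_\eta)$. Lemma \ref{sym}(a) gives $(\dot q,\dot r)=(q_\eta,r_\eta)$.

2) Let $(\dot F,\dot G)=(BF_\xi,G_\xi B)$. Then $\dot K=\bG B\bF$ and $V^{-1}\dot KU^{-1}=\br B\bq$. Hence
\[
\dot\bq=B\bq'+B\bq\lo{\br\bq}-\bq\lo{\br B\bq},\qquad
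\dot\br=\br'B+\up{\br\bq}\br B-\up{\br B\bq}\br .
\]
That is, $\dot q=Bq_\xi+[B,W]q$ and $\dot r=r_\xi B-r[B,W]$.

3) Let $(\dot F,\dot G)=(F_{\xi\xi},-G_{\xi\xi})$. Then $\dot K=\bG\bF'-\bG'\bF$, and
\[
V^{-1}\dot KU^{-1}=\br\bq'-\br'\bq+\lo k^2-\up k^2 .
\]
Hence
\[
\dot\bq=\bq''+2\bq'\lo{\br\bq}+2\bq\lo{\br'\bq},\qquad
\dot\br=-\br''-2\up{\br\bq}\br'-2\up{\br\bq'}\br .
\]
That is, $\dot q=q_{\xi\xi}+2W_\xi q$ and $\dot r=-r_{\xi\xi}-2rW_\xi$.

4) Let $(\dot F,\dot G)=(F_{\eta\eta},-G_{\eta\eta})$ and $D=d/d\eta$. Then $\dot\bG=-D^2\bG$, and on $H^2(\R)$ we have $\dot\bF=\bF D^2$ and $\dot K=KD^2-D^2K$. The kernels of $U-I$ and $V-I$ are compactly supported. They are $C^2$ up to the diagonal, because Volterra composition is bounded in the $C^2$ norm on a bounded triangle, so that the iteration series converge in that norm. Only the first term of each series contributes on the diagonal, where both kernels equal $w$. Two integrations by parts therefore give
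\[
D^2U-UD^2-2w_\eta\in\HS_l,\qquad D^2V-VD^2+2w_\eta\in\HS_u .
\]
With $H=D^2-2w_\eta$, it follows that $UD^2-HU\in\HS_l$ and $VH-D^2V\in\HS_u$. Also
\[
(VH-D^2V)U+V(UD^2-HU)=\dot K .
\]
Such a splitting is unique by \eqref{split}, so $\dot U=UD^2-HU$ and $\dot V=VH-D^2V$. Hence $\dot\bq=\bq H$ and $\dot\br=-H\br$. That is, $\dot q=q_{\eta\eta}-2w_\eta q$ and $\dot r=-r_{\eta\eta}+2w_\eta r$.

Adding the four cases with coefficients $-b$, $1$, $i\gamma_1$, $i\gamma_2$ gives \eqref{inter}.
\end{proof}

For $u^0\in X$, let $\mathcal I(u^0)$ be the component containing $0$ of the open set $\{t:e^{t\Lambda}\Pi u^0\in\Omega\}$. Define
\begin{equation}\label{flow}
u(t)=\Pi^{-1}e^{t\Lambda}\Pi u^0,\qquad t\in\mathcal I(u^0).
\end{equation}

\begin{theorem}\label{local}
For each integer $s\ge0$, formula \eqref{flow} defines a continuous map $(t,u^0)\mapsto u(t)$ from an open subset of $\R\times X^s$ to $X^s$. It preserves the reductions \eqref{red}. If $u^0\in X^2$, then $u$ is the unique maximal strong solution with $u(0)=u^0$.

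If $T$ is a finite endpoint of $\mathcal I(u^0)$, then $\|q(t)\|\,\|r(t)\|\to\infty$ as $t\to T$. For $u^0\in X^2$ and $t$ near $T$,
\[
\|q(t)\|\,\|r(t)\|\ge\log\frac1{|T-t|}-C .
\]
\end{theorem}

\begin{proof}
Continuity and preservation of \eqref{red} follow from Lemmas \ref{bij} and \ref{sym}, since $J$ commutes with $\Lambda$. Let $u^0\in X^2$. By Theorem \ref{evol}, \eqref{flow} is a strong solution. By the same theorem, any strong solution $\tilde u$ with these data satisfies $\Pi\tilde u(t)=e^{t\Lambda}\Pi u^0$. Its interval is thus contained in $\mathcal I(u^0)$, and $\tilde u=u$ there.

At a finite endpoint $T$ we have $\tau(\xi,\eta;T)=0$ for some $(\xi,\eta)\in[-\infty,\infty]^2$. By \eqref{trace},
\[
\exp(-\|q(t)\|\,\|r(t)\|)\le|\tau(\xi,\eta;t)|,\qquad t\in\mathcal I(u^0).
\]
The right side is continuous in $t\in\R$, and locally Lipschitz if $u^0\in X^2$. This gives the last two assertions.
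\end{proof}

Thus \eqref{flow} is the unique continuous extension of the flow of strong solutions to $L_2$ data, and we call it the solution for every $u^0\in X$. It is \emph{global} if $\mathcal I(u^0)=\R$; otherwise it \emph{blows up}. We can now prove the main result.

\begin{theorem}\label{global}
Let $u^0\in X^s$, $s\ge0$, and let $M_\pm$, $\sigma$ be the quantities \eqref{masses} for $u^0$. Assume that either
\begin{itemize}
\item[(i)] $e^{-M_+}+e^{-M_-}>\cosh^2\sigma$, or
\item[(ii)] $e^{-M_+}+e^{-M_-}=1$, $\sigma=0$ and $\gamma_1\ne0$.
\end{itemize}
Then the solution is global and belongs to $C(\R;X^s)$. If $\gamma_1\gamma_2\ne0$, it also scatters: there are $u^\pm\in X$ such that
\[
\|u(t)-e^{t\Lambda}u^\pm\|_X\to0\qquad(t\to\pm\infty).
\]
\end{theorem}

\begin{proof}
Let $(F,G)=\Pi u^0$. For unitary operators $S_1$ on $L_2(\R;\C^n)$ and $S_2$ on $\mathfrak H$, consider the pair
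\begin{equation}\label{orbit}
(\tilde F,\tilde G)=(S_1FS_2,\;S_2^*GS_1^*),\qquad\text{for which}\quad\tilde F_-=S_1F_-S_2 .
\end{equation}
The pair $e^{t\Lambda}(F,G)$ has this form, with $S_1=\exp t(B\partial_\xi+i\gamma_1\partial_\xi^2)$.

In case (i), Lemma \ref{key} gives $\|F_-\|_{\rm op}<1$. By \eqref{accr}, every pair \eqref{orbit} lies in $\Omega$, so the solution is global.

In case (ii), Lemma \ref{key} gives $\|F_-\|_{\rm op}\le1$, and only the case of equality needs a further argument. Then all functions in the range of $F_-$ vanish on a half-line. Suppose that $S_1$ has the following property:
\begin{equation}\label{star}
\text{if $a$ and $S_1a$ each vanish on some half-line, then $a=0$.}
\end{equation}
For finite $\xi$, the compact operator $E_\xi\tilde F_-$ has norm less than one. Otherwise there would be a unit vector $v$ with $\|E_\xi\tilde F_-v\|=\|\tilde F_-v\|=1$, and $a=F_-S_2v$ would violate \eqref{star}. For $\xi=+\infty$, the operator
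\[
I+\tilde G\tilde F=S_2^*U(+\infty)^*U(+\infty)S_2
\]
is positive definite; here we used that $\sigma=0$ implies $V=U^*$. So the form \eqref{accr} for $(\tilde F,\tilde G)$ is positive definite for all $\xi$, and $(\tilde F,\tilde G)\in\Omega$.

The Fourier transform has property \eqref{star}, because a nonzero function in a Hardy space cannot vanish on a set of positive measure. For $\gamma_1t\ne0$,
\begin{equation}\label{free}
\big(e^{t(b_j\partial_\xi+i\gamma_1\partial_\xi^2)}a\big)(\xi)
=\frac{e^{\frac{i(\xi+b_jt)^2}{4\gamma_1t}}}{\sqrt{4\pi i\gamma_1t}}
\int e^{-\frac{i\xi\zeta}{2\gamma_1t}}\,e^{-\frac{ib_j\zeta}{2\gamma_1}}\,e^{\frac{i\zeta^2}{4\gamma_1t}}\,a(\zeta)\,d\zeta .
\end{equation}
Hence the linear group has property \eqref{star} for $t\ne0$. This proves global existence in case (ii).

Now let $\gamma_1\gamma_2\ne0$. Formula \eqref{free} and its analogue in $\eta$ give the standard factorization of the Schr\"odinger group,
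\[
e^{t\Lambda}=\mathcal T_t\,\mathcal F_\pm\,\mathcal Z_t\qquad(\pm t>0).
\]
Here $\mathcal T_t$ has the form \eqref{T} with $\lambda_j=|2\gamma_jt|^{-1}$. The unitary operator $\mathcal F_\pm$ does not depend on $t$; in each variable it is a modulation followed by a direct or inverse Fourier transform. Finally, $\mathcal Z_t$ is multiplication by $\exp\big(\frac{i\xi^2}{4\gamma_1t}+\frac{i\eta^2}{4\gamma_2t}\big)$, and $\mathcal Z_t^{\pm1}\to I$ strongly as $|t|\to\infty$.

The pair $\mathcal F_\pm\Pi u^0$ has the form \eqref{orbit} with $S_1$ satisfying \eqref{star}, so it lies in $\Omega$. By Lemma \ref{sym}(a) and the continuity of $\Pi^{-1}$,
\[
e^{-t\Lambda}u(t)=\mathcal Z_t^{-1}\mathcal F_\pm^{-1}\,\Pi^{-1}\mathcal F_\pm\mathcal Z_t\Pi u^0
\longrightarrow\mathcal F_\pm^{-1}\,\Pi^{-1}\mathcal F_\pm\Pi u^0=:u^\pm
\]
in $X$ as $t\to\pm\infty$.
\end{proof}

\begin{corollary}\label{cor1}
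The conclusions of Theorem \ref{global} hold for initial data $(q,r)$ in each of the following cases:
\begin{itemize}
\item[(a)] $r=q^*$ or $r=-q^*$, with no restriction on the norm;
\item[(b)] any reduction \eqref{red} with $\|q\|^2<\log4$, or with $\|q\|^2\le\log4$ if $\gamma_1\ne0$;
\item[(c)] no reduction, and $\rho=\|q\|\,\|r\|$ satisfies $\rho+\rho^2<\log4$, for example $\rho\le0.77$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $\sigma=0$ and one of $M_\pm$ vanishes. Case (b) follows from $\sigma=0$ and $e^{-M_+}+e^{-M_-}\ge2e^{-(M_++M_-)/2}$.

In case (c), the flow is linear if $\rho=0$. Otherwise we use the symmetry $(q,r)\mapsto(\lambda q,\lambda^{-1}r)$, $\lambda>0$, to arrange that $\|q\|=\|r\|$. Then $M_++M_-=\rho$, and the Cauchy--Schwarz inequality gives $\sigma^2\le2M_+M_-\le\rho^2/2$. Hence
\[
\cosh^2\sigma\le e^{\sigma^2}\le e^{\rho^2/2}<2e^{-\rho/2}\le e^{-M_+}+e^{-M_-}. \qedhere
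\]
\end{proof}

\section{Exact solutions and sharpness of the threshold}

Degenerate kernels are a classical source of explicit solutions; see \cite{I20,N23}, and \cite{Kaup} for the three-wave system. Take
\[
F_\pm=a_\pm(\xi,t)\,\phi(\eta,t),
\]
where the columns $a_\pm$ and the scalar $\phi$ solve
\[
\partial_ta_\pm=(B\partial_\xi+i\gamma_1\partial_\xi^2)a_\pm,\qquad
\partial_t\phi=(-b\partial_\eta+i\gamma_2\partial_\eta^2)\phi
\]
with $C_0^\infty$ initial values and $\int|\phi|^2d\eta=1$. Then $\tau=1+A\Theta$, where
\[
A(\xi,t)=\int_{-\infty}^\xi(a_+-a_-)^*(a_++a_-)\,d\xi',\qquad
\Theta(\eta,t)=\int_\eta^\infty|\phi|^2\,d\eta' .
\]
The function $\Theta$ takes every value in $[0,1]$. So these data lie in $\Omega$ at time $t$ exactly when $A(\cdot,t)$ avoids the ray $(-\infty,-1]$ on $[-\infty,\infty]$. In that case the potential is
\begin{equation}\label{expl}
q=\frac{(a_++a_-)\,\phi}{1+A\Theta},\qquad r=\frac{(a_+-a_-)^*\,\bar\phi}{1+A\Theta}.
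\end{equation}
Indeed, the identity $\partial_\eta(1/\tau)=A|\phi|^2/\tau^2$ shows that \eqref{UV} and \eqref{FG} hold when $U-I$ and $V-I$ have the kernels
\[
\frac{A\,\bar\phi(\eta)\phi(\eta')}{\tau(\xi,\eta)}\quad(\eta'<\eta),\qquad
\frac{A\,\bar\phi(\eta)\phi(\eta')}{\tau(\xi,\eta')}\quad(\eta'>\eta).
\]

\begin{theorem}\label{sharp}
Let $M_\pm>0$ and $j,l\in\{1,\dots,n\}$. Assume that either
\begin{itemize}
\item[(a)] $\gamma_1\ne0$ and $e^{-M_+}+e^{-M_-}<1$, or
\item[(b)] $\gamma_1=0$, $b_j\ne b_l$ and $e^{-M_+}+e^{-M_-}\le1$.
\end{itemize}
Then there are $C_0^\infty$ initial data with masses $M_\pm$ and $\sigma=0$ whose solution blows up. In case (a), for any given $T>0$, the blow-up time can be made to lie in $(0,T]$. If $j\ne l$, the data satisfy every reduction \eqref{red} with $\varepsilon_j=1$ and $\varepsilon_l=-1$.
\end{theorem}

\begin{proof}
Take $a_+$ parallel to the $j$-th coordinate vector and $a_-$ parallel to the $l$-th. At $t=0$, let $a_+$ be supported in $\xi<0$ and $a_-$ in $\xi>0$, with
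\begin{equation}\label{norms}
\|a_+\|^2=e^{M_+}-1,\qquad \|a_-\|^2=e^{M_+}(1-e^{-M_-}).
\end{equation}
Then $1+A(\xi,0)$ is real. It increases from $1$ to $e^{M_+}$ on $\xi<0$, and decreases to $e^{M_+-M_-}>0$ on $\xi>0$. So \eqref{expl} defines $C_0^\infty$ initial data, with $q_\pm=a_\pm\phi/\tau$. The supports of $q_\pm$ in $\xi$ are disjoint, so $\sigma=0$. The directions of $a_\pm$ give the assertion about \eqref{red}. Furthermore,
\[
\int|q_\pm|^2d\eta=|a_\pm|^2\int_0^1\frac{d\Theta}{(1+A\Theta)^2}=\frac{|a_\pm|^2}{1+A},
\]
which equals $\pm\partial_\xi\log(1+A)$ on the half-line containing the support of $a_\pm$. Hence the masses are $M_\pm$. It remains to find a time at which $A$ meets $(-\infty,-1]$.

(a) Here $\|a_-\|>1$ by \eqref{norms}. Multiply the initial values of $a_\pm$ by $e^{\pm i\lambda\xi}$. This does not affect the properties above. By Galilean invariance, it translates $|a_\pm(\cdot,T)|$ by $\pm2\gamma_1\lambda T$. Therefore, as $\gamma_1\lambda\to+\infty$,
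\[
\re A(0,T)=\int_{-\infty}^0\big(|a_+|^2-|a_-|^2\big)(\xi,T)\,d\xi\longrightarrow-\|a_-\|^2<-1 .
\]
Fix $\lambda$ with $\re A(0,T)<-1$. Then multiply $a_-$ by a constant of modulus one so that
\[
\im A(0,T)=2\im\int_{-\infty}^0(a_+^*a_-)(\xi,T)\,d\xi=0 .
\]
Now $A(0,T)<-1$, so $T\notin\mathcal I(u^0)$.

(b) Here $\|a_-\|\ge1$, and $a_+$, $a_-$ are translated with velocities $-b_j$, $-b_l$. When $(b_l-b_j)t$ is large and positive, the support of $a_-$ lies to the left of that of $a_+$. Between the two supports, $A=-\|a_-\|^2\le-1$.
\end{proof}

The initial data just constructed exist for all $M_\pm>0$, and they satisfy $\|F_-\|_{\rm op}=\|a_-\|$. By \eqref{norms}, the bound \eqref{bound} with $\sigma=0$ is therefore attained. Combining Theorems \ref{global} and \ref{sharp} gives the exact threshold.

\begin{corollary}
Fix a mixed reduction \eqref{red} and numbers $M_\pm\ge0$. If $\gamma_1\ne0$, then all data with masses $M_\pm$ give global solutions if and only if
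\[
e^{-M_+}+e^{-M_-}\ge1 .
\]
If $\gamma_1=0$ and $b_1,\dots,b_n$ are distinct, the same holds with strict inequality. In both cases the constant $\log4$ in Corollary \ref{cor1}{\rm(b)} is the best possible.
\end{corollary}

For the last assertion, take $M_+=M_-$ slightly larger than $\log2$. The data of Theorem \ref{sharp} satisfy $\|q\|\,\|r\|=M_++M_-$, and case (a) allows $j=l$. So for $\gamma_1\neq0$ and every $n\ge1$, the unreduced system has solutions that blow up with any prescribed initial value $\|q\|\,\|r\|>\log4$.

\section{Conclusion}

For the dispersive $2n$-wave interaction problem, the smallness assumption of \cite{I20} can be replaced by the explicit condition \eqref{main}. This condition includes data of arbitrarily large norm and also yields scattering. It cannot simply be dropped, since solutions with smooth compactly supported data can blow up. For every Hermitian reduction of that problem, we have determined exactly which masses guarantee a global solution, including the boundary case. When $\sigma>0$ we do not claim that \eqref{main} is optimal. For unreduced data, the best constant in a condition on $\|q\|\,\|r\|$ alone lies between $0.77$ and $\log4$, and its value remains open.

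\end{document}
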